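\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\nm}[1]{\lVert #1\rVert}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Defocusing KdV and ZK equations on a finite interval]{Global well-posedness of the defocusing generalized Korteweg-de Vries and Zakharov-Kuznetsov equations on a finite interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing generalized Korteweg-de Vries equation on a finite interval, with nonzero Dirichlet and Neumann boundary data, has a unique global strong solution for data of any size and for every power $p>2$. The same holds for the generalized Zakharov-Kuznetsov equation on a rectangle and, for $2<p<5$, on a three-dimensional box. Thus we reach the energy-critical power, while earlier large-data results on these domains stop below the mass-critical one. The difficulty is that energy enters the domain through a boundary value which is not prescribed. We compute this value from the global relation of the unified transform and control it through a weighted estimate whose weight is singular at the boundary. Hardy's inequality limits the strength of the singularity, and the limit corresponds exactly to the energy-critical power. For $3<p<5$ in three dimensions, we also use a dispersive estimate derived from the unified transform solution formula.
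\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\{1,2,3\}$, $\ell>0$ and $Q=(0,\ell)\times\Omega$, where $\Omega\subset\R^{n-1}$ is a bounded open set (a point if $n=1$). We study the real-valued initial-boundary value problem
\begin{equation}\label{ibvp}
\begin{aligned}
&u_t+\partial_x\Delta u=\partial_xf(u),\qquad (x,y)\in Q,\ t>0,\\
&u|_{t=0}=u_0,\\
&u|_{x=0}=g_0,\quad u|_{x=\ell}=h_0,\quad u_x|_{x=\ell}=h_1,\quad u|_{y\in\partial\Omega}=0.
\end{aligned}
\end{equation}
This is the generalized Korteweg-de Vries (KdV) equation if $n=1$ and the generalized Zakharov-Kuznetsov (ZK) equation otherwise. The nonlinearity $f\in C^2(\R)$ is defocusing of order $p>2$, in the sense that for some $c_0,C_0>0$
\begin{equation}\label{hyp}
f'(a)\ge c_0|a|^{p-1}-C_0,\qquad |f''(a)|\le C_0(1+|a|)^{p-2},\qquad a\in\R.
\end{equation}
Examples are $|u|^{p-1}u$ and all polynomials of odd degree $p\ge3$ with positive leading coefficient. In particular, a transport term is allowed. The mass-critical power is $p=1+\frac4n$, and $p$ is energy-subcritical if
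\begin{equation}\label{sub}
(n-2)p<n+2.
\end{equation}

The KdV equation models long water waves in a channel, and the ZK equation models ion-acoustic waves in a magnetized plasma. On the whole space, conservation of energy bounds the $H^1$ norm of defocusing solutions. On the half-space $x>0$ with zero boundary data, the energy decreases. On a finite interval, however, even for zero boundary data,
\begin{equation}\label{flux}
\frac d{dt}\int_Q\Big(\frac12|\nabla u|^2+\int_0^u\big(f(a)-f(0)\big)da\Big)=\frac12\int_\Omega u_{xx}^2\big|_{x=\ell}-\frac12\int_\Omega u_{xx}^2\big|_{x=0}.
\end{equation}
The first term on the right has the wrong sign, is not prescribed, and is not controlled by the energy.

Accordingly, the global theory on a finite interval has been built on the $L^2$ norm and Kato's smoothing effect \cite{kato}, and it has been confined to mass-subcritical powers or small data. For KdV itself we refer to \cite{bsz,f07}. For the generalized KdV equation, large data are treated in \cite{rz,ll,f21} when $|f'(u)|\lesssim 1+|u|^k$ with $k<4$, and the critical case $k=4$ is treated in \cite{lp,ll} for small data. For the quadratic ZK equation on bounded domains, see \cite{stw,f18,wang,l16}. The critical ZK equation on a rectangle is solved for small data in \cite{l20}. Large-data results in three dimensions are available on the half-cylinder $x>0$ \cite{f24}, where the bad term in \eqref{flux} is absent. To our knowledge, it has remained open whether large smooth solutions of \eqref{ibvp} stay smooth at or above the mass-critical power. We show that they do.

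Our starting point is the work of Mayo, Mantzavinos and \"Ozsar{\i} \cite{mmo} on the local theory of a third-order Schr\"odinger equation with the same three boundary conditions. They solve the linear problem by the unified transform of Fokas \cite{fokas} and bound the resulting exponential determinant from below. They then obtain trace and dispersive estimates with the help of the $L^2$ boundedness of the Laplace transform, as was done on the half-line in \cite{fhm}. Each transverse mode of the linear part of \eqref{ibvp} is a problem of their type. We use their idea for a different purpose, namely to control the energy influx in \eqref{flux} for all time.

To state the results, set
\begin{gather*}
V=H_0^1(Q),\qquad W=\{w\in V:\Delta w\in L^2\},\qquad D=\{w\in W:\partial_x\Delta w\in L^2,\ w_x|_{x=\ell}=0\},\\
Y_T=C([0,T];V)\cap L^2(0,T;W),\qquad Z_T=C([0,T];D)\cap C^1([0,T];L^2)\cap H^1(0,T;V).
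\end{gather*}
We assume throughout that $b=(g_0,h_0,h_1)\in C^2([0,\infty);W_\perp)^3$, where $W_\perp=\{\psi\in H_0^1(\Omega):\Delta_y\psi\in L^2\}$, or $W_\perp=\R$ if $n=1$. The norm of $b$ on $[0,T]$ is denoted by $|b|_T$. We lift these data by
\[
g=h_0+(x-\ell)h_1+\ell^{-2}(x-\ell)^2(g_0-h_0+\ell h_1)
\]
and write $w=u-g$, $w_0=u_0-g(0)$. We call $u$ a \emph{solution} on $[0,T]$ if $w\in L^2(0,T;V)\cap L^{p+1}(Q\times(0,T))$ is weakly continuous in $L^2(Q)$, $w(0)=w_0$, and
\begin{equation}\label{weak}
\frac d{dt}\int_Qu\zeta+\int_Q\big(\nabla u\cdot\nabla\zeta_x+f(u)\zeta_x\big)=\int_\Omega h_1\zeta_x|_{x=\ell}
\end{equation}
for all $\zeta=\chi(x)\psi(y)$ with $\psi\in W_\perp$, $\chi\in C^\infty[0,\ell]$ and $\chi(0)=\chi(\ell)=\chi'(0)=0$. A solution is \emph{strong} if $w\in Z_T$. For $n=1$, a strong solution belongs to $C([0,T];H^3(0,\ell))$.

\begin{theorem}[High-regularity global well-posedness]\label{high}
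Assume \eqref{hyp} and \eqref{sub}. If $n=3$ and $p>3$, assume also that $\Omega$ is a rectangle. Then, for every $w_0\in D$ and every $T>0$, problem \eqref{ibvp} has a unique strong solution on $[0,T]$. On sets where $\nm{w_0}_D+|b|_T$ is bounded, $\nm w_{Z_T}$ is bounded and any two solutions satisfy
\begin{equation}\label{lip}
\nm{w^{(1)}-w^{(2)}}_{Y_T}\le C\big(\nm{w_0^{(1)}-w_0^{(2)}}_V+|b^{(1)}-b^{(2)}|_T\big).
\end{equation}
\end{theorem}

\begin{theorem}[Low-regularity global well-posedness]\label{low}
Assume \eqref{hyp}, and let $n\le2$ or $p\le3$.

\textup{(i)} For every $w_0\in V$ and $T>0$, problem \eqref{ibvp} has a unique solution with $w\in Y_T$. Estimate \eqref{lip} holds on sets where $\nm{w_0}_V+|b|_T$ is bounded.

\textup{(ii)} For every $u_0\in L^2(Q)$ there is a global solution such that $\nm{w(\cdot+\delta)}_{Y_{T-\delta}}\le C$ whenever $0<\delta<T$, with $C$ independent of $u_0$.
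\end{theorem}

We do not claim uniqueness in part (ii). For $n=3$, $3<p<5$ and non-rectangular $\Omega$, we obtain only the a priori $H^1$ bound of Lemma \ref{apriori}.

Both theorems rest on two linear estimates. Fix $\lambda_0=\lambda_0(\ell)\ge3$ as in Lemma \ref{roots}, and let
\[
\Lambda=(\lambda_0^2-\Delta_y)^{1/2},\qquad A=\partial_x^3-\Lambda^2\partial_x,\qquad S(t)=e^{-tA},
\]
where $\Delta_y$ is the Dirichlet Laplacian and $A$ has domain $D$. We write $\Gamma w$ for the trace of $w_{xx}-\Lambda^2w$ at $x=\ell$, which is the unknown boundary value $w_{xx}|_{x=\ell}$. We also write $\nm\cdot$ for the norm of $L^2(Q)$ or $L^2(\Omega)$, and
\[
d=\ell-x,\qquad \mathcal H=H_0^1((0,\ell);L^2(\Omega)),\qquad \gamma(r)=1+(n+2)\Big(\frac1r-\frac12\Big).
\]

\begin{theorem}[Linear estimates]\label{lin}
\textup{(i)} Let $w\in Z_T$ satisfy $w_t+Aw=\partial_xN+F$, with $N\in L^2(0,T;\mathcal H)$ and $F\in L^2(Q\times(0,T))$. If $N=N_1+N_2$ and $r_1,r_2\in[1,2]$, then
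\begin{equation}\label{trace}
\nm{\Gamma w}_{L^2(\Omega\times(0,T))}\lesssim\nm{w(0)}_V+\nm F_{L^2}+\sum_{i=1}^2\int_0^\ell d^{-\gamma(r_i)}\nm{N_i(x)}_{L^{r_i}(\Omega\times(0,T))}\,dx.
\end{equation}
If $w\in D$ and $Aw=\partial_xN+F$ with $N\in\mathcal H$, the same estimate holds without the time variable and without the term $\nm{w(0)}_V$.

\textup{(ii)} Let $n=3$ and let $\Omega$ be a rectangle. Let $2<m<\infty$, $0<\kappa<\frac1{2m}$, $s=\frac12+\kappa$, and denote the norm of $L^m(\Omega;H^s(0,\ell))$ by $\nm\cdot_{m,s}$. Then, for $N\in\mathcal H$, $\phi\in L^2(Q)$ and $0<t\le T$,
\begin{equation}\label{disp}
\nm{S(t)(\partial_xN+\phi)}_{m,s}\le C_T\,t^{-\beta}\big(\nm N_{m',s}+\nm\phi\big),\qquad \beta=1-\frac1m+\frac{3\kappa}2<1.
\end{equation}
\end{theorem}

In comparison with \cite{mmo}, three new issues have to be addressed.
\begin{enumerate}
\item[(i)] The forcing $f(u)$ is controlled a priori only in $L^{(p+1)/p}$. Estimate \eqref{trace} accepts such a forcing, at the price of a negative power of the distance to the boundary.
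\item[(ii)] That power must be supplied by the nonlinear equation. We use the multiplier $d^{-\alpha}w$. Hardy's inequality makes it coercive for $\alpha<2$, while \eqref{trace} requires $\alpha>(n+2)\frac{p-1}{2p}$. These conditions are compatible precisely when \eqref{sub} holds.
\item[(iii)] For $n=3$ and $p>3$, the smoothing effect does not turn an $H^1$ bound into higher regularity. Here we use \eqref{disp}, which exploits dispersion in the transverse variables.
\end{enumerate}

Several other ingredients are not ours. A weight with a simple pole at the right endpoint, corresponding to $\alpha=1$, was used for KdV by Shen \cite{shen} and Goubet and Shen \cite{gs}. Weighted mass and energy identities go back to Kato \cite{kato}, and they appear in the boundary value setting in \cite{rosier,f07,f18,stw}. Strong solutions are constructed by differentiating in time in \cite{bsz,wang}. Transverse Schr\"odinger-type estimates for ZK, with an $L^2$ norm in $x$, were used on the whole space by Herr and Kinoshita \cite{hk}.

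\medskip
\noindent\textbf{Structure.} Theorem \ref{lin} is proved in Section \ref{s-lin}. The weighted estimate and the a priori energy bound are derived in Section \ref{s-weight}. Theorems \ref{high} and \ref{low} are proved in Section \ref{s-non}. The formulas supplied by the unified transform are derived in Appendix \ref{app}.

\section{Linear estimates on a finite interval}\label{s-lin}

\subsection{Energy estimates}

Expanding in the eigenfunctions of $\Lambda$ writes $A$ as a direct sum of the operators
\[
A_\lambda=\partial_x^3-\lambda^2\partial_x,\qquad D(A_\lambda)=\{v\in H^3(0,\ell):v(0)=v(\ell)=v'(\ell)=0\},\qquad\lambda\ge\lambda_0.
\]
Each $-A_\lambda$ generates a contraction semigroup $S_\lambda(t)$ on $L^2(0,\ell)$, since it is dissipative and so is its adjoint, which is obtained by the reflection $x\mapsto\ell-x$ (see \cite{rosier}). Hence the direct sum generates a contraction semigroup $S(t)$.

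Let $B=\Lambda^2-\partial_x^2$, with domain $W$, and use the norm $\nm w_V^2=\nm{w_x}^2+\nm{\Lambda w}^2$. Lemma \ref{global} with $k=0$ gives $\nm{\Gamma w}\lesssim\nm{Aw}$. Since $-Bw=\Gamma w-\int_x^\ell Aw$, we get $\nm{Bw}\lesssim\nm{Aw}$. Thus the domain of the direct sum is indeed $D$, and we may take $\nm w_D=\nm{Aw}$.

For $w\in D$ and $\varphi\in C^3[0,\ell]$, integration by parts in each mode gives
\begin{equation}\label{kato}
2(Aw,\varphi w)=\varphi(0)\nm{w_x|_{x=0}}^2+\int_Q\Big(\varphi'\big(3w_x^2+|\Lambda w|^2\big)-\varphi'''w^2\Big).
\end{equation}
Take $\varphi=1+x$. It follows that $S(t)$ decays exponentially and, by density, that the mild solution of $w_t+Aw=G$ satisfies
\begin{equation}\label{X}
\nm w_{C([0,T];L^2)}+\nm w_{L^2(0,T;V)}+\nm{w_x|_{x=0}}_{L^2(\Omega\times(0,T))}\lesssim\nm{w(0)}+\nm G_{L^2(0,T;V')}.
\end{equation}
The test functions in \eqref{weak} span a core of $A^*$. So, for $G\in L^2(Q\times(0,T))$, weak and mild solutions coincide \cite{ball}.

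If $w(0)\in D$ and $G\in C([0,T];L^2)\cap H^1(0,T;V')$, then $w_t$ is the mild solution with initial value $G(0)-Aw(0)$ and forcing $G_t$, and
\begin{equation}\label{Z}
\nm w_{Z_T}\lesssim\nm{Aw(0)}+\nm G_{C([0,T];L^2)}+\nm{G_t}_{L^2(0,T;V')}.
\end{equation}
Indeed, the statement about $w_t$ is standard for smooth $G$ and passes to the limit by \eqref{X}. Then $(w,A^*\zeta)=(G-w_t,\zeta)$ for all $\zeta\in D(A^*)$, so $Aw=G-w_t\in C([0,T];L^2)$.

Dirichlet heat kernels of open sets are dominated by the Gaussian kernel \cite{davies}. This gives $W_\perp\subset L^\infty(\Omega)$ and
\begin{equation}\label{agmon}
\nm w_{L^\infty}\lesssim\nm w_V^{1-\theta}\nm{Bw}^\theta,\qquad \theta\in(0,1]\text{ if }n\le2,\quad\theta\in[\tfrac12,1]\text{ if }n=3.
\end{equation}
To see \eqref{agmon}, write $w=\int_0^\infty Be^{-tB}w\,dt$ and use
$\nm{Be^{-tB}w}_{L^\infty}\lesssim e^{-t/2}t^{-n/4}\min\{\nm{Bw},t^{-1/2}\nm w_V\}$.

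\subsection{Trace estimate}

We prove Theorem \ref{lin}(i). Extend $w$ to $t>T$ by $S(t-T)w(T)$, and extend $N$ and $F$ by zero. Denote the Fourier transform over $t>0$ by a tilde, so that
\[
(i\tau+A)\tilde w=w(0)+\tilde F+\partial_x\tilde N.
\]
For the mode with eigenvalue $\lambda$, define $k\in\R$ by $\tau=k^3+\lambda^2k$ and put $R=\lambda+|k|$. Lemma \ref{global} and an integration by parts yield
\begin{equation}\label{rep}
\Gamma\tilde w=\int_0^\ell Kw(0)\,dx+\int_0^\ell K\tilde F\,dx-\int_0^\ell K_x\tilde N\,dx,\qquad |K|+R^{-1}|K_x|\lesssim e^{-cRd}.
\end{equation}
By Plancherel's theorem, it suffices to estimate each term in $L^2_\tau$, square-summed over the modes.

\smallskip
\noindent\textbf{The initial datum.} Since $w(0)$ vanishes at $x=\ell$, the first term is bounded by
\[
CR^{-1}\int_0^\ell e^{-c|k|d}\,|\partial_xw(0)|\,dx.
\]
Moreover, $d\tau\le3R^2dk$. The Laplace transform is bounded on $L^2(0,\infty)$ \cite{hardy}, so this term contributes at most $C\nm{\partial_xw(0)}$.

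\smallskip
\noindent\textbf{The forcing.} The second term contributes at most $C\nm F_{L^2}$, by the Cauchy-Schwarz inequality. For the third, $|\tau|\le R^3$ implies
\[
|K_x|\lesssim d^{-1}(1+dR)^{-5}\lesssim d^{-1}\,|1+id^3\tau|^{-1}(1+d^2\lambda^2)^{-1}.
\]
The multiplier $(1+id^3\tau)^{-1}$ is convolution in time with $d^{-3}e^{-t/d^3}\mathbf 1_{t>0}$. The kernel of $(1+d^2\Lambda^2)^{-1}$ is dominated by that of $(1-d^2\Delta_y)^{-1}$ on $\R^{n-1}$, which lies in $L^1\cap L^2$ because $n-1\le2$. By Young's inequality, the product of these two operators maps $L^r_{y,t}$ to $L^2_{y,t}$ with norm at most $Cd^{-(n+2)(1/r-1/2)}$. Minkowski's inequality in $x$ now gives \eqref{trace}.

In the stationary case we use \eqref{rep} with $k=0$. The time multiplier is then absent, and the resulting power $d^{-1-(n-1)(1/r-1/2)}$ is bounded by $Cd^{-\gamma(r)}$. \qed

\subsection{Dispersive estimate}

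We prove Theorem \ref{lin}(ii), using the notation of Appendix \ref{app}. Let $k=\xi+i$ with $\xi\in\R$. If $M$ is bounded and holomorphic on the sector $\Sigma$ of \eqref{sector}, then
\begin{equation}\label{mik}
\nm{M(\Lambda)}_{L^r(\Omega)\to L^r(\Omega)}\le C_r\sup_\Sigma|M|,\qquad1<r<\infty.
\end{equation}
Indeed, odd reflection turns $M(\Lambda)$ into a Fourier multiplier on a torus. Its symbol satisfies the Mikhlin condition by Cauchy's estimates, so Mikhlin's theorem and transference apply \cite{graf}.

Factor $e^{it\omega(k,\Lambda)}=M_1M_2$, where
\[
M_1=e^{-t(\xi^2+\Lambda^2/2)},\qquad M_2=e^{itk^3+t\xi^2}e^{-z\Lambda^2},\qquad z=t(\tfrac12-i\xi).
\]
The symbol of $M_1$ is bounded by $e^{-ctR^2}$ on $\Sigma$. We have $|z|\simeq t|k|$ and $\Re(1/z)\gtrsim(t|k|^2)^{-1}$. By the method of images, the kernel of $e^{z\Delta_y}$ is therefore bounded by $C(t|k|)^{-1}(1+t|k|^2)$. Also, $|e^{itk^3+t\xi^2-z\lambda_0^2}|\le e^{-2t|k|^2}$ because $\lambda_0\ge3$. Interpolating with the contractivity of $e^{z\Delta_y}$ on $L^2$, we obtain
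\begin{equation}\label{M2}
\nm{M_2}_{L^{m'}\to L^m}\lesssim(t|k|)^{-1+2/m}e^{-t|k|^2}.
\end{equation}
By Lemma \ref{formula}, $S(t)(\partial_xN+\phi)$ is the sum over $j,l\in\{0,+,-\}$ of
\[
\int_\R E_j(x)M_1\Psi_{jl}\,d\xi,\qquad\Psi_{jl}=M_2a_{jl}\Phi_l,\qquad\Phi_l=\int_0^\ell E_l(\ell-x)(\partial_xN+\phi)\,dx,
\]
with $\lambda$ replaced by $\Lambda$ in every symbol. Normalize $\nm N_{m',s}+\nm\phi=1$.

\smallskip
\noindent\textbf{Estimation of $\Phi_l$.} We claim that
\begin{equation}\label{Phi}
\big\||k|^{-s}\Phi_l\big\|_{L^2_\xi L^{m'}_y}\lesssim1.
\end{equation}
Since $s>\frac12$, this holds for any contribution that is bounded in $L^{m'}_y$ uniformly in $\xi$. By \eqref{mik}, the contribution of $\phi$ is of this kind.

For $N$, integrate by parts and let $d_*=\min\{x,\ell-x\}$. If $l=\pm$, then \eqref{mik} shows that $\partial_xE_l$ has norm at most $C/d_*$ on $L^{m'}$. Moreover, $\nm{N(x)}_{L^{m'}}\lesssim d_*^\kappa$, because $H^s\subset C^\kappa$ and $N$ vanishes at both ends. This contribution is thus uniformly bounded as well.

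If $l=0$, the contribution is $ik$ times the Fourier transform in $x$ of $e^xN$ extended by zero. Extension by zero is bounded from $H_0^s(0,\ell)$ to $H^s(\R)$. So \eqref{Phi} follows from Plancherel's theorem, Minkowski's inequality ($m'\le2$) and $1-s\le s$.

Combining \eqref{mik}, \eqref{M2} and \eqref{Phi}, we find
\begin{equation}\label{Psi}
\big\||k|^s\Psi_{jl}\big\|_{L^2_\xi L^m_y}\lesssim\sup_\xi|k|^{2s}(t|k|)^{-1+2/m}e^{-t|k|^2}\lesssim t^{-1+1/m-\kappa}.
\end{equation}

\smallskip
\noindent\textbf{Estimation of the $\xi$-integral.} For $j=0$, the integral is $e^{\ell-x}$ times an inverse Fourier transform. By Plancherel's theorem and Minkowski's inequality ($m\ge2$), its norm $\nm\cdot_{m,s}$ is controlled by \eqref{Psi}.

For $j=+$, let $\psi\in L^m(\Omega)$ have norm one and put $e(x)=E_+(x)M_1\psi$. By \eqref{mik},
\[
\nm{e(x)}_{L^m}\lesssim1,\qquad\nm{e'(x)}_{L^m}\lesssim\sup_{R>0}Re^{-cRx-ctR^2}\lesssim(x+\sqrt t\,)^{-1}.
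\]
Hence $\int_0^{\ell-h}\nm{e(x+h)-e(x)}_{L^m}^2dx\lesssim\min\{h,h^2/\sqrt t\,\}$. Using the Gagliardo form of the $H^s$ norm and Minkowski's inequality, we get
\[
\nm e_{m,s}^2\lesssim1+\int_0^\infty h^{-2-2\kappa}\min\{h,h^2/\sqrt t\,\}\,dh\le C_Tt^{-\kappa}.
\]
The integral is therefore bounded by $C_Tt^{-\kappa/2}\nm{\Psi_{+l}}_{L^1_\xi L^m_y}$, and the last norm is controlled by \eqref{Psi}. The case $j=-$ is the same with $x$ replaced by $\ell-x$. This proves \eqref{disp}. \qed

\section{Weighted estimates and the influx of energy}\label{s-weight}

Since $\partial_x\Delta=A+\lambda_0^2\partial_x$, we replace $f(u)$ by $f(u)-\lambda_0^2u$, which preserves \eqref{hyp}. Problem \eqref{ibvp} becomes
\begin{equation}\label{weq}
w_t+Aw=\partial_xN+F,\qquad N=f(g+w)-f(g),\qquad F=\partial_xf(g)-g_t+\Lambda^2g_x.
\end{equation}
On $[0,T]$, the functions $g,g_x,g_t,g_{xt}$ are bounded and $F\in C^1([0,T];L^2)$. From now on, constants may depend on $Q$, $f$ and on upper bounds for $T$ and $|b|_T$. Dependence on $w_0$ is always indicated.

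Define
\[
P(w,g)=\int_0^w(w-a)f'(g+a)\,da,\qquad\Pi(w,g)=\int_0^waf'(g+a)\,da.
\]
Then $P_w=N$, $P_g=N-f'(g)w$ and $wN-P=\Pi$. By \eqref{hyp},
\begin{equation}\label{PN}
\begin{gathered}
c|w|^{p+1}-Cw^2\le P,\,\Pi\le C(w^2+|w|^{p+1}),\\
|N|\le C(|w|+|w|^p),\qquad|P_g|\le C(w^2+|w|^p).
\end{gathered}
\end{equation}
Throughout this section, $w\in Z_T$ solves \eqref{weq}. By \eqref{agmon} it is bounded, so $N\in C([0,T];\mathcal H)$. We assume \eqref{sub} and fix $\alpha$ with
\begin{equation}\label{alpha}
(n+2)\frac{p-1}{2p}<\alpha<2.
\end{equation}

\subsection{Singular weight}

\begin{lemma}\label{weight}
Let $0<\varepsilon\le1$, $\sigma=d+\varepsilon$ and
\[
J_\varepsilon=\nm{w_x|_{x=0}}^2+\int_Q\Big(\sigma^{-\alpha-1}\big(w_x^2+|\Lambda w|^2+|w|^{p+1}\big)+\sigma^{-\alpha-3}w^2\Big).
\]
There are $c,C>0$, independent of $\varepsilon$ and $w$, such that
\begin{equation}\label{W}
\frac d{dt}\int_Q\sigma^{-\alpha}w^2+cJ_\varepsilon\le C.
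\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{weq} by $2\varphi w$ with $\varphi=\sigma^{-\alpha}$. Using \eqref{kato} and $Nw_x=\partial_xP-P_gg_x$, we find
\[
\frac d{dt}\int_Q\varphi w^2+\varphi(0)\nm{w_x|_{x=0}}^2+\int_Q\Big(\varphi'\big(3w_x^2+|\Lambda w|^2+2\Pi\big)-\varphi'''w^2\Big)=2\int_Q\varphi\,(P_gg_x+Fw).
\]
Here $\varphi'=\alpha\sigma^{-\alpha-1}$ and $\varphi'''=\alpha(\alpha+1)(\alpha+2)\sigma^{-\alpha-3}$. Since $w$ vanishes at both ends,
$(\alpha+2)\int\sigma^{-\alpha-3}w^2=-2\int\sigma^{-\alpha-2}ww_x$. This gives Hardy's inequality
\[
\frac{(\alpha+2)^2}4\int_Q\sigma^{-\alpha-3}w^2\le\int_Q\sigma^{-\alpha-1}w_x^2.
\]
Consequently,
\[
\int_Q(3\varphi'w_x^2-\varphi'''w^2)\ge\frac{\alpha(2-\alpha)}{\alpha+2}\int_Q\sigma^{-\alpha-1}w_x^2,
\]
and the right-hand side also controls $\int\sigma^{-\alpha-3}w^2$. By \eqref{PN} and $\varphi\lesssim\varphi'$, we arrive at
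\[
\frac d{dt}\int_Q\varphi w^2+cJ_\varepsilon\le C\int_Q\Big(\sigma^{-\alpha-1}(w^2+|w|^p)+\sigma^{-\alpha}|Fw|\Big).
\]
Let $\delta>0$ be small. We have $\sigma^{-\alpha}|Fw|\le\delta\sigma^{-\alpha-3}w^2+C_\delta F^2$, because $\alpha<3$. Also $|w|^p\le\delta|w|^{p+1}+C_\delta w^2$. It remains to treat $C\sigma^{-\alpha-1}w^2$. Where $\sigma$ is smaller than a suitable constant, this is at most $\delta\sigma^{-\alpha-3}w^2$. Elsewhere it is at most $\delta\sigma^{-\alpha-1}|w|^{p+1}+C_\delta$. Absorbing these terms proves \eqref{W}.
\end{proof}

Let $J=\int_Q(d^{-\alpha-1}|w|^{p+1}+d^{-\alpha-3}w^2)$. Since $\alpha<2$, the classical Hardy inequality gives $\int d^{-\alpha}w_0^2\lesssim\nm{w_0}_V^2$. Integrating \eqref{W}, both for $\varepsilon=1$ and in the limit $\varepsilon\to0$, we obtain
\begin{equation}\label{Jint}
\sup_{[0,T]}\nm w^2+\int_0^T(J_1+J)\,dt\lesssim1+\nm{w_0}_V^2.
\end{equation}
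We also have $|(\sigma^{-\alpha}w,w_t)|\lesssim J_\varepsilon^{1/2}\nm{w_t}$. Thus \eqref{W} implies, at each fixed time,
\begin{equation}\label{Jfix}
J\lesssim1+\nm{w_t}^2.
\end{equation}

\begin{lemma}[Energy influx]\label{influx}
We have $\nm{\Gamma w}_{L^2(\Omega\times(0,T))}\lesssim1+\nm{w_0}_V^2$. At each fixed time, $\nm{\Gamma w}\lesssim1+\nm{w_t}^2$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{lin}(i) with $N_1=N\mathbf 1_{|w|\ge1}$, $r_1=\frac{p+1}p$ and $N_2=N-N_1$, $r_2=2$. Then $|N_1|\lesssim|w|^p$ and $|N_2|\lesssim|w|$. By H\"older's inequality,
\[
\int_0^\ell d^{-\gamma(r_1)}\nm{N_1(x)}_{L^{r_1}}dx\lesssim\Big(\int_0^TJ\,dt\Big)^{\frac p{p+1}}\Big(\int_0^\ell d^{\,\eta}\,dx\Big)^{\frac1{p+1}},
\]
where
\[
\eta=(\alpha+1)p-(p+1)\gamma(r_1)=\alpha p-1-\tfrac12(n+2)(p-1).
\]
The left inequality in \eqref{alpha} says exactly that $\eta>-1$. Since $\gamma(2)=1$, the term with $N_2$ is bounded by $C(\int_0^TJ\,dt)^{1/2}$. The first claim now follows from \eqref{Jint}. The second follows in the same way from the stationary estimate, applied to $Aw=\partial_xN+(F-w_t)$, and from \eqref{Jfix}.
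\end{proof}

\subsection{Energy bound}

Put $q=w_{xx}-\Lambda^2w-N=-Bw-N$. Then $w_t+q_x=F$ and $q|_{x=\ell}=\Gamma w$.

\begin{lemma}\label{apriori}
The quantity $\sup_{[0,T]}\nm w_V+\nm q_{L^2(Q\times(0,T))}$ is bounded in terms of $\nm{w_0}_V$.
\end{lemma}

\begin{proof}
Let $\varphi=1+x$ and $\mathcal E=\int_Q\varphi\,(\frac12w_x^2+\frac12|\Lambda w|^2+P)$. Since $w\in H^1(0,T;V)$,
\[
\mathcal E'=-(\varphi q+w_x,w_t)+\int_Q\varphi P_gg_t.
\]
We substitute $w_t=F-q_x$ and use the identities
\begin{align*}
2(\varphi q,q_x)&=(1+\ell)\nm{\Gamma w}^2-\nm{q|_{x=0}}^2-\nm q^2,\\
(w_x,q_x)&=-(w_x|_{x=0},q|_{x=0})-\nm{w_{xx}}^2-\nm{\Lambda w_x}^2-(w_x,N_x).
\end{align*}
By Young's inequality,
\begin{equation}\label{E}
\mathcal E'+\tfrac14\nm q^2\le C\big(\nm{\Gamma w}^2+\nm{w_x|_{x=0}}^2+\nm{w_x}^2+\nm F^2\big)-(w_x,N_x)+\int_Q\varphi P_gg_t.
\end{equation}
Now $N_x=f'(u)w_x+(f'(u)-f'(g))g_x$, so \eqref{hyp} gives
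\[
w_xN_x\ge(c|w|^{p-1}-C)w_x^2-C(|w|+|w|^{p-1})|w_x|\ge-C(1+w_x^2+|w|^{p+1}).
\]
Hence the right-hand side of \eqref{E} is at most $C(1+J_1+\nm{\Gamma w}^2)$. Its time integral is controlled by \eqref{Jint} and Lemma \ref{influx}. Finally, $\mathcal E\ge\frac12\nm w_V^2-C\nm w^2$ by \eqref{PN}, and $\mathcal E(0)$ is bounded in terms of $\nm{w_0}_V$ because $V\subset L^{p+1}$.
\end{proof}

\begin{corollary}[Smoothing effect]
The mild solution of $w_t+Aw=G$ satisfies
\begin{equation}\label{Y}
\nm w_{Y_T}\lesssim\nm{w(0)}_V+\nm G_{L^2(Q\times(0,T))}.
\end{equation}
\end{corollary}

\begin{proof}
By density and \eqref{Z}, we may assume that $w\in Z_T$. The computation leading to \eqref{E} applies with $N=P=0$ and $F=G$. Combine it with \eqref{X} and \eqref{trace}.
\end{proof}

If $n\le2$ or $p\le3$, then $V\subset L^{2p}$, so $\nm N$ is bounded in terms of $\nm w_V$. Lemma \ref{apriori} and \eqref{agmon} with $\theta=\frac1{p-1}$ then show that
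\begin{equation}\label{serrin}
\nm w_{Y_T}+\nm a_{L^2(0,T)}\le C(\nm{w_0}_V),\qquad a(t):=1+\nm{w(t)}_{L^\infty}^{p-1}.
\end{equation}

\section{Nonlinear theory: proofs of Theorems \ref{high} and \ref{low}}\label{s-non}

\subsection{High-regularity well-posedness}

\noindent\textbf{Local existence.} Let $T\le1$. For $w\in Z_T$ with $w(0)=w_0$, let $\mathcal Tw$ be the solution of the linear problem with datum $w_0$ and forcing $\partial_xN+F$. It belongs to $Z_T$ by \eqref{Z}.

Suppose that $w_1,w_2$ are two such functions with norm at most $\varrho$, and put $z=w_1-w_2$, $u_i=g+w_i$. Since $z(0)=0$, we have $\sup_t\nm z_V\le T^{1/2}\nm z_{Z_T}$. Then \eqref{agmon} with $\theta=\frac12$ gives $\sup_t\nm z_{L^\infty}\lesssim T^{1/4}\nm z_{Z_T}$. The difference $G=\partial_x(f(u_1)-f(u_2))$ of the forcings satisfies
\[
\nm G\le C_\varrho\big(\nm z_V+\nm z_{L^\infty}\big),\qquad
\nm{G_t}_{V'}\le\nm{f'(u_1)z_t+(f'(u_1)-f'(u_2))\partial_tu_2}\le C_\varrho\nm z_{Z_T}.
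\]
By \eqref{Z}, $\nm{\mathcal Tw_1-\mathcal Tw_2}_{Z_T}\le C_\varrho T^{1/4}\nm z_{Z_T}$.

Let $\bar w\equiv w_0$ be constant in time. Choose $\varrho$, depending only on $\nm{Aw_0}$ and the boundary data, such that $\nm{\bar w}_{Z_T}+\nm{\mathcal T\bar w}_{Z_T}\le\varrho/3$. For small $T$, the map $\mathcal T$ is a contraction on the closed ball of radius $2\varrho/3$ about $\bar w$. We obtain a strong solution whose lifespan is bounded below in terms of $\nm{Aw_0}$ and the boundary data.

\smallskip
\noindent\textbf{Uniqueness and continuous dependence.} We give an argument that serves for both theorems. Let $w_1,w_2\in Y_T$ correspond to two solutions $u_1,u_2$, with boundary data $b^{(1)},b^{(2)}$. Assume either that both $w_i$ lie in $Z_T$, or that $n\le2$ or $p\le3$. Put
\[
z=w_1-w_2,\qquad\delta_b=|b^{(1)}-b^{(2)}|_T,\qquad\bar a=1+\nm{w_1}_{L^\infty}^{p-1}+\nm{w_2}_{L^\infty}^{p-1}.
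\]
In the first case $\bar a$ is bounded, and we take $\theta=\frac12$. In the second case $\bar a\in L^2(0,T)$ by \eqref{agmon}, and we take $\theta=\frac1{p-1}<1$.

Up to a term of norm at most $C\delta_b$, the forcing in the equation for $z$ is
\[
f'(u_1)\partial_x(u_1-u_2)+(f'(u_1)-f'(u_2))\partial_xu_2.
\]
By \eqref{hyp} and \eqref{agmon}, its $L^2(Q)$ norm is at most
\[
C\bar a(\nm z_V+\delta_b)+C\bar a^{1-\theta}\nm z_V^{1-\theta}\nm{Bz}^\theta\le\epsilon\nm{Bz}+C_\epsilon\bar a(\nm z_V+\delta_b)
\]
for every $\epsilon>0$. The constants depend on the norms of $w_1,w_2$ in $Z_T$ in the first case, and in $Y_T$ in the second. Apply \eqref{Y} on $[0,t]$, absorb the term with $\epsilon$, and use Gr\"onwall's inequality. This gives \eqref{lip}, and in particular uniqueness.

\smallskip
\noindent\textbf{A bound for the time derivative.} Let $w$ be a strong solution on $[0,T_*)$ with $T_*\le T$. In the rest of this subsection, constants may also depend on $\nm{Aw_0}$, but not on $T_*$. By Lemma \ref{apriori}, $\nm w_V\le C$. The function $v=w_t$ is the mild solution of
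\begin{equation}\label{veq}
v_t+Av=\partial_x\mathcal N+F_t,\qquad\mathcal N=f'(u)v+(f'(u)-f'(g))g_t,
\end{equation}
and $\nm{v(0)}\le C$. With $a$ as in \eqref{serrin}, estimate \eqref{X} gives
\begin{equation}\label{vgr}
\nm{v(t)}^2+\int_0^t\nm v_V^2\le C+C\int_0^ta^2(1+\nm v^2).
\end{equation}
If $n\le2$ or $p\le3$, then $\nm v\le C$ by \eqref{serrin} and Gr\"onwall's inequality.

Now let $n=3$, $3<p<5$, and let $\Omega$ be a rectangle. Choose $m$ large and $\kappa\in(0,\frac1{2m})$ so that $r=\frac m{m-2}$ satisfies $(p-1)r<2/s$. This is possible because $r\to1$ and $2/s\to4$ as $m\to\infty$.

For almost every $y$ we have $\nm w_{H^s_x}\lesssim\nm w_{L^2_x}^{1-s}\nm w_{H^1_x}^s$. The function $y\mapsto\nm w_{L^2_x}$ lies in $H_0^1(\Omega)$, and hence in every $L^{r_*}(\Omega)$ with $r_*<\infty$. H\"older's inequality therefore gives
\[
\nm w_{(p-1)r,\,s}\lesssim\nm w_V\le C.
\]
Since $\frac12<s<1$, the space $H^s(0,\ell)$ is an algebra. The Gagliardo form of its norm and \eqref{hyp} give $\nm{f'(u)}_{H^s_x}\lesssim(1+\nm u_{H^s_x})^{p-1}$. As $\frac1{m'}=\frac1r+\frac1m$, we conclude that
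\begin{equation}\label{Nest}
\nm{\mathcal N}_{m',s}\le C(1+\nm v_{m,s}).
\end{equation}

On compact subintervals of $[0,T_*)$ we have $\mathcal N\in L^2_t\mathcal H$, because $w\in L^\infty$, $w_x\in L^\infty_tL^6$ and $v\in L^2_tV$. Applying \eqref{disp} to Duhamel's formula, with the whole forcing treated as $\phi$, shows that $\nm v_{m,s}\in L^1_{\rm loc}[0,T_*)$. Applying \eqref{disp} again, now with \eqref{Nest}, gives
\[
\nm{v(t)}_{m,s}\le Ct^{-\beta}+C\int_0^t(t-t')^{-\beta}\big(1+\nm{v(t')}_{m,s}\big)\,dt'.
\]
Since $\beta<1$, the singular Gr\"onwall inequality \cite[Lemma 7.1.1]{henry} yields $\nm{v(t)}\lesssim\nm{v(t)}_{m,s}\le Ct^{-\beta}$. Near $t=0$, the local theory bounds $\nm v$. So $\nm v\le C$ on $[0,T_*)$ in this case too.

\smallskip
\noindent\textbf{Global existence.} By Lemma \ref{influx}, $\nm{\Gamma w}\le C$. Since $q=\Gamma w-\int_x^\ell(F-v)$, it follows that $\nm q\le C$, and so
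\[
\nm{Bw}\le C+\nm N.
\]
If $n\le2$ or $p\le3$, then $\nm N\le C$. Otherwise, \eqref{agmon} gives
\[
\nm N\lesssim1+\nm w_{L^\infty}^{p-3}\nm w_{L^6}^3\lesssim1+\nm{Bw}^{(p-3)/2},
\]
and the exponent is less than one. In both cases $\nm{Bw}\le C$, hence $\nm w_{L^\infty}\le C$, and finally
\[
\nm{Aw}\le\nm v+\nm F+\nm{N_x}\le C.
\]
The solution therefore extends to $[0,T]$. Together with \eqref{vgr}, these estimates bound $\nm w_{Z_T}$. This proves Theorem \ref{high}. \qed

\subsection{Low-regularity well-posedness}

Let $n\le2$ or $p\le3$. Given $w_0\in V$, approximate it in $V$ by elements of $D$. The corresponding strong solutions are bounded in $Y_T$ by \eqref{serrin}. They form a Cauchy sequence in $Y_T$ by \eqref{lip}, and the limit is a solution that satisfies \eqref{serrin}. Uniqueness and \eqref{lip} were proved above. This gives part (i) of Theorem \ref{low}.

For part (ii), consider first a strong solution and let $\mathcal M=\int_Q(d+1)^{-\alpha}w^2$. Lemma \ref{weight} with $\varepsilon=1$ and H\"older's inequality give $\mathcal M'+c\mathcal M^{(p+1)/2}\le C$. Hence
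\[
\mathcal M(t)\le C\big(1+t^{-2/(p-1)}\big),
\]
whatever the initial datum. Integrating \eqref{W} over $(\delta/2,\delta)$, we find a time $t_0$ in this interval with $\nm{w(t_0)}_V\le C_\delta$. Applying \eqref{serrin} from time $t_0$ gives
\begin{equation}\label{univ}
\nm{w(\cdot+\delta)}_{Y_{T-\delta}}\le C,\qquad\text{with $C$ independent of }w_0.
\end{equation}

Now approximate $w_0\in L^2(Q)$ by elements of $D$. By \eqref{W}, the strong solutions $w_j$ are bounded in $L^\infty_tL^2\cap L^2_tV\cap L^{p+1}$ on bounded time intervals. By \eqref{weak}, the functions $(w_j,\zeta)$ are equicontinuous in time. A subsequence therefore converges weakly in $L^2(Q)$, locally uniformly in $t\ge0$. By \eqref{univ} and the compactness of $V\subset L^2$, the convergence is strong for every $t>0$.

Thus $w_j\to w$ in $L^2(Q\times(0,T))$. Since $f(g+w_j)$ is bounded in $L^{(p+1)/p}$, it converges to $f(g+w)$ in $L^1$, and $g+w$ is a solution. It inherits the bounds \eqref{univ} in $L^\infty(\delta,T;V)\cap L^2(\delta,T;W)$. By \eqref{agmon}, its forcing lies in $L^2(Q\times(\delta,T))$, so $w\in C([\delta,T];V)$ by \eqref{Y}. The proof of Theorem \ref{low} is complete. \qed

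\appendix

\section{Linear formulas via the unified transform}\label{app}

The dispersion relation of $A_\lambda$ is $\omega=\omega(k,\lambda)=k^3+\lambda^2k$. The equation $\omega(\nu)=\omega(k)$ has the roots
\[
\nu_0=k,\qquad\nu_\pm=-\frac k2\pm i\rho,\qquad\rho=\Big(\lambda^2+\frac34k^2\Big)^{1/2}.
\]
As in \cite{mmo}, we introduce
\[
\mu_0=\nu_+-\nu_-,\quad\mu_+=\nu_--\nu_0,\quad\mu_-=\nu_0-\nu_+,\qquad\Theta=\sum_j\mu_je^{-i\nu_j\ell}.
\]
The determinant $\Theta$ is denoted by $\Delta$ in \cite{mmo}. We need estimates that are uniform in $\lambda$, on the set
\begin{equation}\label{sector}
0\le\Im k\le1,\qquad\lambda\in\Sigma:=\{|\lambda|>\lambda_0/2,\ |\arg\lambda|<\pi/16\}.
\end{equation}
Put $\xi=\Re k$ and $R=|\lambda|+|\xi|$.

\begin{lemma}\label{roots}
If $\lambda_0\ge3$ is large enough in terms of $\ell$, then $\nu_\pm$ are holomorphic on the set \eqref{sector}, and there
\[
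|\rho|\simeq|\mu_j|\simeq\pm\Im\nu_\pm\simeq|e^{i\nu_+\ell}\Theta|\simeq R,\qquad|\nu_j|\lesssim R.
\]
\end{lemma}

\begin{proof}
The number $\lambda^2+\frac34\xi^2$ has modulus comparable to $R^2$ and argument at most $\pi/8$ in absolute value. It differs from $\rho^2$ by $O(R)$. For large $\lambda_0$, the principal root therefore satisfies $\Re\rho\simeq|\rho|\simeq R$. Next,
\[
\mu_0=2i\rho,\qquad\Im\nu_\pm=\pm\Re\rho+O(1),\qquad\Im\mu_\pm=-\Re\rho+O(1).
\]
Finally, $e^{i\nu_+\ell}\Theta=\mu_++O(Re^{-cR\ell})$.
\end{proof}

\begin{lemma}\label{global}
Let $k\in\R$, $\lambda\ge\lambda_0$, $v\in D(A_\lambda)$ and $(i\omega+A_\lambda)v=G$. Then
\[
v''(\ell)=\int_0^\ell KG\,dx,\qquad K=\frac1\Theta\sum_j\mu_je^{-i\nu_jx},\qquad|K|+R^{-1}|K_x|\lesssim e^{-cR(\ell-x)}.
\]
\end{lemma}

\begin{proof}
Multiplying the equation by $e^{-i\nu_jx}$ and integrating by parts gives the global relation
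\[
e^{-i\nu_j\ell}v''(\ell)-v''(0)-i\nu_jv'(0)=\int_0^\ell e^{-i\nu_jx}G\,dx.
\]
Multiply by $\mu_j$ and sum over $j$. The values at $x=0$ cancel, because $\sum\mu_j=\sum\mu_j\nu_j=0$. The bound on $K$ follows from Lemma \ref{roots}, since $|e^{i\nu_+\ell-i\nu_jx}|\lesssim e^{-cR(\ell-x)}$ for each $j$.
\end{proof}

Let $E_0(x)=e^{ik(x-\ell)}$, $E_+(x)=e^{i\nu_+x}$ and $E_-(x)=e^{i\nu_-(x-\ell)}$. On the set \eqref{sector} and for $0\le x\le\ell$, we have $|E_0|\lesssim1$, $|E_+|\le e^{-cRx}$ and $|E_-|\le e^{-cR(\ell-x)}$.

\begin{lemma}\label{formula}
There are bounded holomorphic functions $a_{jl}(k,\lambda)$ on the set \eqref{sector} such that, for $\lambda\ge\lambda_0$, $t>0$ and $\phi\in L^2(0,\ell)$,
\[
S_\lambda(t)\phi(x)=\sum_{j,l}\int_{\Im k=1}e^{i\omega t}a_{jl}E_j(x)\Phi_l\,dk,\qquad\Phi_l=\int_0^\ell E_l(\ell-x')\phi(x')\,dx'.
\]
\end{lemma}

\begin{proof}
By density we may take $\phi\in C_c^\infty(0,\ell)$. The solution on the whole line with datum $\phi$ is
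\[
U=\frac1{2\pi}\int_{\Im k=1}e^{ikx+i\omega t}\Phi_0\,dk.
\]
It has the required form, and on $[0,\ell]$ it decays exponentially in time.

Let $k\in\R$ and $\tau=\omega(k)$. On $[0,\ell]$, the Fourier transform $\tilde U(\tau)$ over $t>0$ is the limit, as $k$ is approached from the lower half-plane, of the whole-line resolvent $(i\omega+\partial_x^3-\lambda^2\partial_x)^{-1}\phi$. By residues, $\tilde U=\mathcal G*\phi$, where
\[
\mathcal G(x)=-\frac{e^{i\nu_+x}}{\omega'(\nu_+)}\quad(x>0),\qquad\mathcal G(x)=\frac{e^{i\nu_0x}}{\omega'(\nu_0)}+\frac{e^{i\nu_-x}}{\omega'(\nu_-)}\quad(x<0).
\]
In particular,
\begin{equation}\label{bv}
\tilde U(0)=\frac{\Phi_0}{\omega'(\nu_0)}+\frac{\Phi_-}{\omega'(\nu_-)},\qquad\tilde U(\ell)=-\frac{\Phi_+}{\omega'(\nu_+)},\qquad\tilde U'(\ell)=i\nu_+\tilde U(\ell).
\end{equation}
Here $|\omega'(\nu_j)|=\prod_{l\ne j}|\mu_l|\simeq R^2$.

The difference $z=S_\lambda(t)\phi-U$ has zero initial datum. Hence $(i\omega+\partial_x^3-\lambda^2\partial_x)\tilde z=0$, that is, $\tilde z=\sum_jc_jE_j$. The values $\tilde z(0),\tilde z(\ell),\tilde z'(\ell)$ are the negatives of those in \eqref{bv}. The map
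\[
(c_0,c_+,c_-)\mapsto\big(\tilde z(0),\ \tilde z(\ell),\ \tilde z'(\ell)/(i\rho)\big)
\]
has bounded holomorphic entries on the set \eqref{sector}, and its determinant is $-e^{i\nu_+\ell}\Theta/\rho$. By Lemma \ref{roots}, its inverse is bounded and holomorphic. Thus each $\omega'(k)c_j$ is a linear combination of the $\Phi_l$ with bounded holomorphic coefficients.

Fourier inversion and the substitution $\tau=\omega(k)$ give
\[
z=\frac1{2\pi}\int_\R e^{i\omega t}\,\omega'(k)\,\tilde z\,dk,
\]
as a limit in $L^2$ of truncated integrals. The function $\omega'(k)\tilde z$ is bounded and holomorphic for $0\le\Im k\le1$. For $k=\xi+i\eta$ we have $|e^{i\omega t}|=e^{-t\eta(3\xi^2-\eta^2+\lambda^2)}$, so the integrals over the vertical sides of the strip tend to zero as $|\xi|\to\infty$. Moving the contour to $\Im k=1$ proves the formula for almost every $t>0$, and hence for every $t>0$ by continuity.
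\end{proof}

\end{document}
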